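\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Branching of random lemniscate trees]{The order of branching in the lemniscate tree of a random polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lemniscate tree of a generic complex polynomial $p$ records the topological type of the graph of $|p|$. We study the number $Y_N$ of its nodes with two children when $p$ has $N$ i.i.d.\ zeros with a bounded density on the Riemann sphere. Epstein, Hanin and Lundberg stated the bound $\E Y_N=O(N^{1/2+\e})$.

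For the uniform measure, and whenever the logarithmic potential is a Morse function, we show that the mean and variance of $Y_N$ are asymptotic to an explicit multiple of $\log N$, with a Gaussian limit law. Among all bounded densities, $\log N$ is the smallest possible order of $\E Y_N$. We identify the largest possible growth exponent through an extremal problem for the Cauchy transform, and show that it lies strictly between $0.53$ and $1$. In particular, the square-root bound fails for some bounded densities.
\end{abstract}

\maketitle

\section{Introduction}

Arnold \cite{Arnold} proposed to extend Hilbert's sixteenth problem from one level set of a real polynomial to its whole graph. For the modulus of a generic complex polynomial, the possible topological types were classified by Catanese and Paluszny \cite{CatPal} in terms of labeled binary trees.

Epstein, Hanin and Lundberg \cite{EHL} asked how much a typical such tree branches. They showed that a tree chosen uniformly from the combinatorial class has about $(1-2/\pi)N$ nodes with two children, with Gaussian fluctuations. For a polynomial with i.i.d.\ zeros they gave an upper bound of order $N^{1/2+\e}$, with no lower bound or limit law. In this paper we find the true order in the standard models, and the range of growth rates over all bounded densities.

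\subsection{Lemniscate trees}
A polynomial $p$ of degree $N$ is \emph{generic} if its $N-1$ critical points are simple and the values of $|p|$ at them are nonzero and distinct. The component $\Gamma_w$ of $\{|p|=|p(w)|\}$ through a critical point $w$ then consists of two loops. The nodes of the \emph{lemniscate tree} are the critical points. Each loop of $\Gamma_w$ that encloses critical points gives $w$ one child, namely the enclosed critical point at which $|p|$ is largest.

\subsection{Random lemniscate trees}
Let $\mu=f\,dA$ be a probability measure with bounded density with respect to Haar measure on the sphere, that is,
\begin{equation}\label{E:bdd}
f(z)\le M(1+|z|^2)^{-2}.
\end{equation}
Let $\xi_1,\dots,\xi_N$ be i.i.d.\ with law $\mu$. The polynomial $p_N=\prod(z-\xi_j)$ is almost surely generic, and $Y_N$ denotes the number of nodes of outdegree two in its tree. Theorem 2 of \cite{EHL} (we quote the arXiv version) asserts that \eqref{E:bdd} implies
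\begin{equation}\label{E:EHL}
\E Y_N\le C_\e N^{1/2+\e}.
\end{equation}

The logarithmic potential and the Cauchy transform of $\mu$ are
\[
U(z)=\int\log|z-y|\,d\mu(y),\qquad m(z)=m_\mu(z)=\int\frac{d\mu(y)}{z-y},
\]
so that $|m|=|\nabla U|$ and $\Delta U=2\pi f$. We say that $U$ is \emph{Morse} if it has finitely many critical points $z_j$, the density is H\"older continuous near each of them, and the Hessian $H_j$ of $U$ at each $z_j$ is nonsingular. Put
\[
K=\Big\{b\in\C:\ \Big|\frac{b\,e^{\sqrt{1+b^2}}}{1+\sqrt{1+b^2}}\Big|<1\Big\},\qquad \re\sqrt{1+b^2}\ge0 .
\]
Up to a rotation this is the convergence domain of Kapteyn series \cite[Ch.~XVII]{Watson}. Its area is $|K|\approx1.85$.

\begin{thm}\label{thm:morse}
Suppose that $\mu$ satisfies \eqref{E:bdd} and that $U$ is Morse. Let
\[
\lambda=\frac{|K|}{2\pi}\sum_j\frac{(\tr H_j)^2}{|\det H_j|}.
\]
Then
\[
\E Y_N=\lambda\log N+O\big((\log\log N)^3\big),\qquad \Var Y_N=(\lambda+o(1))\log N,
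\]
and $(Y_N-\lambda\log N)/\sqrt{\lambda\log N}$ converges in distribution to a standard Gaussian.
\end{thm}

Since $U$ has a minimum, we always have $\lambda\ge2|K|/\pi\approx1.18$. If $f$ is radial, and is positive and H\"older continuous near $0$, then $U$ is Morse and $\lambda=2|K|/\pi$. This covers Haar measure, the uniform measure on a disk, and the Gaussian measure.

Our second result assumes only \eqref{E:bdd}. Let $\cA$ be the class of positive measures on the unit disk with density at most $1$, and define
\[
\Phi(t)=\sup_{\sigma\in\cA}\sigma\{|m_\sigma|\le t\},\qquad
\kappa=\liminf_{t\to0}\frac{\log\Phi(t)}{\log t},\qquad \gamma=1-\frac\kappa2 .
\]

\begin{thm}\label{thm:all}
\leavevmode
\begin{itemize}
\item[(i)] If $\mu$ satisfies \eqref{E:bdd}, then there is $c>0$ such that for every $\e>0$ and all large $N$,
\[
c\log N\le\E Y_N\le N^{\gamma+\e}.
\]
\item[(ii)] There is a compactly supported $\mu$ with bounded density for which
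\[
\limsup_{N\to\infty}\frac{\log\E Y_N}{\log N}=\gamma .
\]
\item[(iii)] We have $0.53<\gamma<1$.
\end{itemize}
\end{thm}

Thus both bounds in (i) are optimal, and \eqref{E:EHL} is false in the generality in which it was stated.

Sparse branching comes from the pairing of zeros and critical points, studied by Hanin \cite{Hanin}, Kabluchko and Seidel \cite{KS}, and O'Rourke and Williams \cite{OW}. The observation that a paired zero lies in a small loop is due to \cite{EHL}. Pairing has also been used to count the components of a single lemniscate \cite{Ghosh,GRS}.

We count the leaves of the tree, of which there are $Y_N+1$. Near a point $x$, the distant zeros act as a factor $e^{Nm(x)z}$. Two close zeros therefore look like $(u^2-b^2)e^u$ after rescaling, and they form a leaf when $b\in K$. This suggests that $\E Y_N$ is about $2|K|\int f^2|m|^{-2}dA$, with the integral cut off where $|m|\approx N^{-1/2}$. Each critical point of a Morse potential contributes a logarithm. A long boundary of a region where $m$ vanishes contributes much more.

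\begin{remark}
In \cite[\S3]{EHL} the Cauchy transform term in the mean field is discarded, which reduces the argument to Haar measure. That term determines where the mean field is small, and this is the step that fails in general. Proposition \ref{prop:two} below shows that $\E Y_N=O(\sqrt N\log N)$, and hence \eqref{E:EHL}, holds under the extra hypothesis $\mu\{|m|\le t\}=O(t)$.
\end{remark}

\begin{remark}
We do not determine the numerical value of $\gamma$, and our proof that $\gamma<1$ gives no explicit bound. We show that $\gamma\ge2/(4-B)$, where $B$ is the exponent in the Carleson--Jones coefficient problem \cite{CJ}, whose value is also unknown. The inequality $\gamma<1$ says that $\kappa>0$. It is a quantitative answer, for bounded densities, to the question of Tolsa and Verdera \cite{TV} whether $m_\sigma$ can vanish $\sigma$-almost everywhere.
\end{remark}

\subsection{Outline of the paper}
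Section \ref{S:petals} contains the local analysis of one zero and of two close zeros. In Section \ref{S:morse} we prove Theorem \ref{thm:morse} by Poisson approximation. Section \ref{S:all} proves Theorem \ref{thm:all}, apart from the bound $\gamma>0.53$, which is obtained from conformal maps in Section \ref{S:green}.

Throughout, $\ell=\log N$, $N$ is large, and $D(z,r)$ is a disk. The positive constants $c,C$ may depend on $\mu$ and on fixed parameters.

\section{Petals and the field of the other zeros}\label{S:petals}

\subsection{Petals}
Let $\xi$ be a simple zero of a holomorphic function $g$. Its \emph{petal} $P(\xi)$ is the union of those components of the sets $\{|g|<c\}$ that contain $\xi$ and are mapped conformally onto $D(0,c)$. A relatively compact petal has a critical point on its boundary, since otherwise the inverse of $g$ would continue to a larger disk. When this critical point is unique we call it $w(\xi)$.

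For a generic polynomial, $P(\xi)$ is bounded by one loop of $\Gamma_{w(\xi)}$. A loop that encloses $k$ zeros encloses $k-1$ critical points. Hence the leaves of the tree correspond to the pairs of zeros with $w(\xi)=w(\xi')$. We call such a pair a \emph{cherry}. Distinct cherries are disjoint, and for $p_N$ their number is
\[
L_N=Y_N+1 .
\]
Say that $\xi$ is \emph{shielded from} $\xi'$ if $P(\xi)\subset D(\xi,|\xi-\xi'|/3)$. In a cherry, at least one zero is not shielded from the other.

\begin{lem}\label{lem:conf}
Let $R>13$, and suppose that $|g'/g-1|\le1/2$ for $R-13<|u|<R+13$. Then the petal of a simple zero in $D(0,R)$ lies in $D(0,R)$.
\end{lem}

\begin{proof}
Otherwise the petal contains a point $u_0$ with $|u_0|=R$. The solution of $u'=ig(u)/g'(u)$, $u(0)=u_0$, has speed at most $2$, so it stays in the annulus up to time $2\pi$. It satisfies $g(u(t))=e^{it}g(u_0)$, so it stays in the petal. Its imaginary part is strictly increasing. Hence $u(2\pi)\ne u_0$, although $g$ takes the same value at these two points of the petal. This is a contradiction.
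\end{proof}

For a set $I$ of zeros of a generic polynomial $p$, put
\[
E_I(x)=\sum_{y\in I}\frac1{x-y},\qquad
\Lambda_I(x)=\Big|\sum_{y\in I}\frac1{(x-y)^2}\Big|^{1/2}+\Big(\sum_{y\in I}\frac1{|x-y|^3}\Big)^{1/3}.
\]
Then $\Lambda_I$ is subadditive in $I$, and $\dist(x,I)\ge1/\Lambda_I(x)$. Expanding each term to second order gives
\begin{equation}\label{E:taylor}
|E_I(z)-E_I(x)|\le2|z-x|\Lambda_I(x)^2\qquad\text{if }2|z-x|\Lambda_I(x)\le1 .
\end{equation}
We write $E(\xi)$ and $\Lambda(\xi)$ when $I$ consists of all zeros other than $\xi$. The zero $\xi$ is \emph{regular} if $\Lambda(\xi)\le10^{-3}|E(\xi)|$.

\begin{lem}\label{lem:simple}
\leavevmode
\begin{itemize}
\item[(a)] A regular zero is shielded from every other zero. Hence every cherry contains an irregular zero.
\item[(b)] Let $\xi,\xi'$ be two zeros and let $I$ consist of the others. If
\[
|\xi-\xi'|\big(|E_I(\xi)|+\Lambda_I(\xi)\big)\le10^{-2},
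\]
then $\{\xi,\xi'\}$ is a cherry.
\end{itemize}
\end{lem}

\begin{proof}
For (a), use the coordinate $u=E(\xi)(z-\xi)$. By \eqref{E:taylor}, Lemma \ref{lem:conf} applies with $R=17$, and $17/|E(\xi)|\le0.017/\Lambda(\xi)$.

For (b), consider the disk of radius $d=|\xi-\xi'|$ about the midpoint of the two zeros. By \eqref{E:taylor}, $\prod_{y\in I}|z-y|$ varies there by a factor less than $2$. The quantity $|(z-\xi)(z-\xi')|$ is at most $d^2/4$ on $[\xi,\xi']$ and at least $3d^2/4$ on the boundary circle. So some component of a sublevel set of $|p|$ contains exactly these two zeros, and its one critical point is a leaf.
\end{proof}

The next lemma is the source of the constant $|K|$. Fix $R_0=10^4$.

\begin{lem}\label{lem:pair}
There is $c_0>0$ and, for each small $\eta>0$, a set $\Sigma_\eta\subset\overline{D(0,R_0)}$ of area $O(\eta^{c_0})$ with the following property. Let $\xi,\xi'$ be two zeros, let $I$ consist of the others, and suppose that $A\neq0$ satisfies
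\[
|E_I(\xi)-A|+\Lambda_I(\xi)\le\eta|A|,\qquad b:=\tfrac12A(\xi'-\xi)\in\overline{D(0,R_0)}.
\]
Then $\xi$ is shielded from every zero in $I$. If $b\notin\Sigma_\eta$, then $\{\xi,\xi'\}$ is a cherry if and only if $b\in K$.
\end{lem}

\begin{proof}
Put $u=A(z-(\xi+\xi')/2)$ and $R=2R_0+30$. By \eqref{E:taylor}, on $|u|<R+13$ the polynomial is a constant multiple of $g_1$, where
\[
g_\tau(u)=(u^2-b^2)e^{u+\tau h(u)},\qquad h,h'=O(\eta),\quad 0\le\tau\le1 .
\]
By Lemma \ref{lem:conf}, the petals of $\pm b$ lie in $D(0,R)$ for every $\tau$. Since $\dist(\xi,I)\ge1/(\eta|A|)$, the first assertion follows.

\step{1} The critical points of $g_0$ are $u_\pm=-1\pm s$, where $s=\sqrt{1+b^2}$ and $\re s\ge0$. Moreover
\[
|g_0(u_\pm)|=2|s\mp1|\,e^{-1\pm\re s}.
\]
Thus $b\in K$ exactly when $|g_0(u_+)|<|g_0(u_-)|$. The critical points of $g_\tau$ solve $(u-u_+)(u-u_-)=O(\eta)$. By Rouch\'e's theorem there are two of them, within $O(\sqrt\eta)$ of $u_+$ and $u_-$.

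Let $\Sigma_\eta$ be the set of $b$ for which $|g_0(u_+)|$ and $|g_0(u_-)|$ differ by at most $C_1\sqrt\eta$, with $C_1$ large. For $b\notin\Sigma_\eta$, every $g_\tau$ has two simple critical points, and the critical values have distinct moduli. The function $|g_0(u_+)|^2-|g_0(u_-)|^2$ is real analytic in $s$, and is nonzero at $s=1$, the only point with $\re s\ge0$ where $db/ds$ is singular. The usual sublevel set bound for real analytic functions gives $|\Sigma_\eta|=O(\eta^{c_0})$.

\step{2} Suppose that the petal $P$ of a zero $a$ of $g$ is relatively compact, and that the only critical point on $\partial P$ is a simple one, $w$. We claim that $w(a)$ varies continuously under small perturbations of $g$.

Near $w$ write $g=g(w)(1-\zeta^2)$ in a local coordinate $\zeta$. Of the two sectors where $|g|<|g(w)|$, only one lies in $P$, since $g$ is injective on $P$. Take a Jordan curve that follows the imaginary $\zeta$-axis through $w$ and otherwise runs just outside $\partial P$. It encloses no zero except $a$, and on it $|g|\ge|g(w)|$, with equality only at $w$.

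The critical point and the coordinate $\zeta$ depend continuously on $g$. So a nearby function $\tilde g$ has such a curve through its critical point $\tilde w$. Inside this curve, each component of $\{|\tilde g|<|\tilde g(\tilde w)|\}$ contains a zero, so there is only one component. It is mapped conformally onto a disk and has $\tilde w$ on its boundary. It is therefore the petal, and the claim follows.

Consequently, for $b\notin\Sigma_\eta$, the relation $w(b)=w(-b)$ holds for $g_1$ if and only if it holds for $g_0$.

\step{3} For $s=x+iy$ with $x>0$, the inequality $|g_0(u_+)|<|g_0(u_-)|$ reads
\[
y^2<(x-\tanh x)(\coth x-x).
\]
This region is a lens around $s=1$. On its boundary $|b|^2=2x/\sinh2x\le1$, so $K$ lies in the closed unit disk. The lens with $s=1$ removed is connected, and so is its exterior in the right half-plane. Both contain real points $s>1$. By Step 2, which applies to $g_0$ for $b$ of any size, we may assume that $b>0$. Then $u_-<-b<u_+<b$.

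If $|g_0(u_+)|<|g_0(u_-)|$, a petal at the higher critical level would contain $u_+$. Hence $w(b)=w(-b)=u_+$. In the opposite case the same reasoning gives $w(-b)=u_-$. The other sector at $u_-$ belongs to a sublevel component containing $(-\infty,u_-)$. Since petals are bounded, $w(b)\ne u_-$.
\end{proof}

\subsection{The random field}
Write $\jb z=1+|z|$. From \eqref{E:bdd} we obtain
\begin{gather}
\mu(D(z,t))\le Ct^2\jb z^{-2}\quad(t>0),\qquad \lim_{z\to\infty}zm(z)=1,\label{E:growth}\\
\jb z\,|m(y)-m(z)|\le C\delta\log(1/\delta)\quad\text{if }|y-z|\le\delta\jb z,\ \delta\le\tfrac14 .\label{E:loglip}
\end{gather}
The limit follows from $|zm(z)-1|\le\int|y|\,|z-y|^{-1}d\mu(y)$. For \eqref{E:loglip}, split the integral at distance $2\delta\jb z$ from $z$. Define
\[
r(x)=\jb x/\sqrt N,\qquad \rho(x)=N|m(x)|\,r(x).
\]

We use Bernstein's inequality in the following form. If $|k|\le2$, $N\int|k|^2d\mu\le v$ and $q\ge1$, then a sum of at most $N$ independent terms $k(\xi_j)$ is within $C(q+\sqrt{qv})$ of its mean with probability at least $1-Ce^{-q}$.

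Fix $x$, let $r=r(x)$, and let $\chi$ be the indicator function of $\{|y-x|\ge r\}$. By \eqref{E:growth}, sums of $N-1$ or $N-2$ terms have the following parameters:
\begin{equation}\label{E:table}
\begin{array}{c|cccc}
k(y)&1-\chi&\chi\,\dfrac r{x-y}&\chi\,\dfrac{r^2}{(x-y)^2}&\chi\,\dfrac{r^3}{|x-y|^3}\\[8pt]\hline
\text{mean}&O(1)&Nrm(x)+O(1)&O(\ell)&O(1)\\
v&O(1)&O(\ell)&O(1)&O(1)
\end{array}
\end{equation}
Take $q=12\ell$, condition on $\xi_i=x$, and take a union bound over $i$. The at most $C\ell$ zeros in $D(x,r)$ are estimated term by term. We obtain an event $\cB$ of probability at least $1-N^{-10}$ on which
\begin{equation}\label{E:field}
|E_I(\xi)-Nm(\xi)|+\Lambda_I(\xi)\le C\ell\Big(\frac1{r(\xi)}+\frac1{\dist(\xi,I)}\Big)
\end{equation}
for every zero $\xi$ and every set $I$ obtained from the other zeros by deleting at most one.

\section{Morse potentials: proof of Theorem \ref{thm:morse}}\label{S:morse}

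Near each $z_j$ the potential has H\"older continuous second derivatives. Together with \eqref{E:growth}, this gives
\begin{equation}\label{E:morse}
N\mu\{\rho\le t\}\le Ct^2\qquad(t>0).
\end{equation}
Let $\eta=\ell^{-\alpha}$, where $\alpha\ge1$ is fixed with $\alpha c_0\ge1$. Call $x$ \emph{outer} if $\rho(x)\ge\ell^{2\alpha+5}$, and \emph{inner} otherwise. Put
\[
b(x,y)=\tfrac12Nm(x)(y-x),\qquad
W=\#\{i<j:\ \xi_i\text{ is outer and }b(\xi_i,\xi_j)\in K\}.
\]

\begin{prop}\label{prop:approx}
We have $\E(L_N-W)^2=O((\log\ell)^6)$.
\end{prop}

We first deduce the theorem. A \emph{neighbor} of an outer zero $\xi$ is another zero within distance $\ell^{\alpha+2}/(N|m(\xi)|)$ of it. This distance is less than $r(\xi)$. A \emph{cluster} is a set of three, four or five zeros that is connected by the neighbor relation. By \eqref{E:loglip}, $|m|$ varies by a bounded factor on a cluster. So \eqref{E:growth} and \eqref{E:morse} give
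\begin{equation}\label{E:cluster}
\E\,\#\{\text{clusters}\}\le CN\int_{\text{outer}}\Big(\frac{\ell^{2\alpha+4}}{\rho^2}\Big)^2d\mu\le C\ell^{-2}.
\end{equation}

The mean of $W$ is
\[
\E W=\binom N2\int_{\text{outer}}\mu\Big(x+\frac{2K}{Nm(x)}\Big)\,d\mu(x).
\]
The region outside fixed small disks about the $z_j$ contributes $O(1)$. Near $z_j$ we have, for some $\e>0$,
\[
f(x)=\frac{\tr H_j}{2\pi}+O(|x-z_j|^\e),\qquad |m(x)|=|H_j(x-z_j)|\big(1+O(|x-z_j|^\e)\big).
\]
The outer region begins at distance comparable to $\ell^{2\alpha+5}/\sqrt N$ from $z_j$. Hence
\[
\E W=2|K|\sum_j\Big(\frac{\tr H_j}{2\pi}\Big)^2\frac{\pi\ell}{|\det H_j|}+O(\log\ell)=\lambda\ell+O(\log\ell).
\]

The variable $W$ is a sum of indicators $I_e$ indexed by pairs $e$. Each has mean $O(\ell/N^2)$ and is independent of the family indexed by the pairs disjoint from $e$. By \eqref{E:cluster},
\[
\beta_1=\sum_{e\cap e'\ne\emptyset}\E I_e\,\E I_{e'}=O(\ell^2/N),\qquad
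\beta_2=\sum_{|e\cap e'|=1}\E I_eI_{e'}=O(\ell^{-2}).
\]
Thus $\Var W=\E W+o(1)$. By the Chen--Stein bound \cite[Thm.~1]{AGG}, the total variation distance from $W$ to a Poisson variable with the same mean is $O(\beta_1+\beta_2)$. So $W$ is asymptotically Gaussian. Since $(\log\ell)^3=o(\sqrt\ell)$, Proposition \ref{prop:approx} gives all three assertions of Theorem \ref{thm:morse}. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:approx}}
Since $L_N,W\le N^2$, the complement of $\cB$ is negligible. Introduce three counts:
\begin{itemize}
\item $X$ is the number of irregular inner zeros;
\item $T$ is the number of ordered triples formed by an outer zero and two distinct neighbors of it;
\item $T'$ is the number of ordered pairs of zeros $(\xi,\xi')$ with $\xi$ outer and $b(\xi,\xi')\in\Sigma_\eta$.
\end{itemize}
Call a zero \emph{bad} if it is counted by $X$ or is the first member of a tuple counted by $T$ or $T'$.

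\step{1} We show that $|L_N-W|\le X+T+T'$ on $\cB$.

Let $\xi$ be outer and not bad, so that it has at most one neighbor. Let $I$ consist of the other zeros apart from this neighbor, and put $A=Nm(\xi)$. By \eqref{E:field},
\[
|E_I(\xi)-A|+\Lambda_I(\xi)\le\eta|A| .
\]
If $\xi$ has a neighbor $\xi'$ with $|b(\xi,\xi')|\le R_0$, we call $\xi'$ its \emph{partner}, and Lemma \ref{lem:pair} applies with $b\notin\Sigma_\eta$. Otherwise the neighbor, if there is one, changes $E_I$ and $\Lambda_I$ by at most $|A|/R_0$, and $\xi$ is regular. In particular, a pair counted by $W$ is a cherry unless its first member is bad. There are at most $T+T'$ such exceptions.

Conversely, consider a cherry with no bad member. One member $\xi$ is not shielded from the other member $\xi'$. So $\xi$ is irregular, hence outer. By Lemma \ref{lem:pair} its partner is $\xi'$, and $b(\xi,\xi')\in K$. With $d=|\xi-\xi'|\le2/|A|$, we get from \eqref{E:taylor} that $|E(\xi')|\le5/d$, while $\Lambda(\xi')\ge1/d$. So $\xi'$ is also irregular, hence outer, and has a partner. This partner is the zero nearest to $\xi'$, which is $\xi$. Lemma \ref{lem:pair} now gives $b(\xi',\xi)\in K$. The cherry is therefore counted by $W$, whichever member has the smaller index. Finally, at most $X+T+T'$ cherries contain a bad zero.

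\step{2} By \eqref{E:cluster} we have $\E T=O(1)$, and by \eqref{E:morse}
\[
\E T'\le C|\Sigma_\eta|\,N\int_{\text{outer}}\rho^{-2}d\mu\le C\eta^{c_0}\ell=O(1).
\]
Disjoint tuples are independent. The union of two overlapping tuples is a cluster, or else is a single pair. Hence $\E T^2+\E T'^2=O(1)$.

\step{3} It remains to bound $X$. The inner zeros lie in the disks $D(z_j,\ell^{2\alpha+6}/\sqrt N)$. Fix one such disk $D$, and let $D'$ be the concentric disk of twice the radius. We separate off a fluctuation of the field that is common to all of $D$:
\[
Z=\sum_{\xi_i\notin D'}\frac1{z_j-\xi_i}-N\int_{\C\setminus D'}\frac{d\mu(y)}{z_j-y}.
\]
For $x\in D$, replace the second kernel in \eqref{E:table} by
\[
k(y)=\chi\,\frac r{x-y}-\mathbf 1_{\{y\notin D'\}}\frac r{z_j-y}.
\]
Outside $D'$ we have $|k(y)|\le Cr|x-z_j|\,|y-z_j|^{-2}$, so now $v=O(\log\ell)$. The third kernel in \eqref{E:table} has mean $O(1)$ here, because $f$ is H\"older continuous near $z_j$ and $(x-y)^{-2}$ has mean zero on circles about $x$.

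Let $q=C_2\log\ell$, and let $d_i$ be the distance from $\xi_i$ to the nearest other zero. Conditionally on $\xi_i=x\in D$, with probability at least $1-Ce^{-q}$,
\begin{equation}\label{E:inner}
|E(\xi_i)-Nm(\xi_i)-Z|+\Lambda(\xi_i)\le Cq\big(\sqrt N+1/d_i\big).
\end{equation}
Let $n_D$ be the number of zeros in $D$, and let $X_0\le n_D$ count those that violate \eqref{E:inner}. Since $\E n_D^3\le\ell^C$, for large $C_2$ we have
\[
\E X_0^2\le(\E X_0)^{1/2}(\E n_D^3)^{1/2}\le\ell^Ce^{-q/2}\le1 .
\]

\step{4} Put $\tilde\rho(x)=|Nm(x)+Z|/\sqrt N$. An irregular zero $\xi_i\in D$ that satisfies \eqref{E:inner} has one of two properties. Either $\tilde\rho(\xi_i)\le C_3q$, or there is another zero within distance
\[
\frac{C_3q}{\sqrt N\,\tilde\rho(\xi_i)}<\frac1{\sqrt N}
\]
of it. Let $X_1$ count the zeros of the first kind, and $X_2$ the ordered pairs of the second kind.

All zeros involved lie in $D'$. On the event that certain specified zeros lie in $D'$, the variable $Z$ is a function of the remaining ones. We may therefore bound the moments of $X_1$ and $X_2$ as if $Z$ were a constant. Since $m$ is bi-Lipschitz on $D$, uniformly in this constant we have
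\[
N\mu\{x\in D:\tilde\rho(x)\le t\}\le C\min(t^2,\ell^{4\alpha+12}).
\]
This gives $\E X_1^2\le Cq^4$ and
\[
N\int_D\min(1,q^2\tilde\rho^{-2})\,d\mu\le Cq^2\log\ell .
\]
Disjoint pairs thus contribute at most $C(q^2\log\ell)^2$ to $\E X_2^2$. Overlapping pairs contribute $O(q^2\log\ell)$, since the expected number of further zeros within $N^{-1/2}$ of a given point is bounded. Summing over $j$ gives $\E X^2=O((\log\ell)^6)$. \hfill$\square$

\section{Bounded densities: proof of Theorem \ref{thm:all}}\label{S:all}

Fix a smooth probability density $\phi$ supported in the unit disk. Put $\phi_N(z)=N\phi(\sqrt Nz)$ and $f_N=f*\phi_N$. The following estimate reduces the theorem to potential theory.

\begin{prop}\label{prop:two}
If $\mu$ satisfies \eqref{E:bdd} and $R>0$, then for large $N$
\[
c\int_{D(0,R)}\frac{f_N^2\,dA}{|m|^2+\ell^2/N}\ \le\ \E L_N\ \le\ 1+C\ell^2\int\frac{d\mu(z)}{\jb z^2|m(z)|^2+\ell^2/N}.
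\]
\end{prop}

\begin{proof}
On $\cB$, by \eqref{E:field}, an irregular zero $\xi$ either has $\rho(\xi)\le C\ell$ or has another zero within distance $C\ell/(N|m(\xi)|)$. By Lemma \ref{lem:simple}(a) and \eqref{E:growth},
\[
\E L_N\le1+CN\int\min(1,\ell^2/\rho^2)\,d\mu ,
\]
which is the upper bound.

For the lower bound put $v=|m|+\ell/\sqrt N$ and $I=\{\xi_3,\dots,\xi_N\}$. Let $|x|\le R+1$. With probability at least $1/2$, we have $\dist(x,I)\ge c/\sqrt N$ and the estimates from \eqref{E:table} hold with $q=\ell$. In that case $|E_I(x)|+\Lambda_I(x)\le CNv(x)$. Lemma \ref{lem:simple}(b) gives
\[
\E L_N\ge cN^2(\mu\times\mu)\big\{(x,y):\ |x|\le R+1,\ |x-y|\le c/(Nv(x))\big\}.
\]
Tile the plane by squares $Q$ of side $N^{-1/2}$. By \eqref{E:loglip}, $v$ is comparable to a constant $v_Q$ on the tripled square $3Q$. Divide $Q$ into $O(Nv_Q^2)$ equal squares, small enough that any two points in one of them qualify above. The Cauchy--Schwarz inequality gives
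\[
\E L_N\ge cN\sum_{Q\subset D(0,R+1)}\mu(Q)^2/v_Q^2 .
\]
Since $\int_Qf_N^2\,dA\le CN\sum_{Q'\subset3Q}\mu(Q')^2$, the lower bound follows.
\end{proof}

Below we use that $\kappa<1$, which is proved independently in Section \ref{S:green}.

\subsection{Proof of (i)}
For the lower bound we use Alexandrov's contact set argument. Let $U_N=U*\phi_N$. Since $U\to\infty$, there are $R,s_0>0$, independent of $N$, with the following property. For every vector $v$ with $|v|<s_0$, the minimum of $U_N(z)-v\cdot z$ over $\overline{D(0,R)}$ is attained in the interior. At such a point $\nabla U_N=v$ and
\[
0\le\det D^2U_N\le(\Delta U_N/2)^2=\pi^2f_N^2 .
\]
By the area formula,
\[
\pi^2\int_{D(0,R)}\frac{f_N^2\,dA}{|\nabla U_N|^2+\ell^2/N}\ge\int_{|v|<s_0}\frac{dA(v)}{|v|^2+\ell^2/N}\sim\pi\ell .
\]
By \eqref{E:loglip}, $|\nabla U_N|=|m|+O(\ell/\sqrt N)$ on this disk. Proposition \ref{prop:two} gives $\E Y_N\ge c\ell$.

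For the upper bound, choose $R$ so that $\jb z|m(z)|\ge1/2$ for $|z|\ge R$. Replace each point mass at $y$, $|y|>3R$, by the harmonic measure of $\{|x|>s\}\cup\{\infty\}$ at $y$, averaged over $s\in[R,2R]$. This changes neither $\mu$ nor $m$ on $D(0,R)$. The new measure has bounded density and is supported in $\overline{D(0,3R)}$. Rescaling it into $\cA$, we obtain for $t<1/2$
\[
\mu\{\jb z|m|\le t\}\le C\Phi(Ct)\le C_\e t^{\kappa-\e}.
\]
Proposition \ref{prop:two} now gives $\E L_N\le C_\e\ell^2N^{1-\kappa/2+\e/2}$. \hfill$\square$

\subsection{Proof of (ii)}
We modify nearly extremal measures for $\Phi$ so that the lower bound of Proposition \ref{prop:two} applies, and then combine them into one measure.

\step{1} We claim that along a sequence $t\to0$ there are measures $\sigma_t\in\cA$ and sets $F_t$ of area at least $t^{\kappa+o(1)}$ such that, on the $t/4$-neighborhood of $F_t$, the density of $\sigma_t$ is at least $t^{o(1)}$ and $|m_{\sigma_t}|\le Ct$.

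Since $\Phi$ is monotone, there is a sequence $t=2^{-n}$ and measures $\sigma\in\cA$ for which $G=\{z\in D(0,1):|m_\sigma(z)|\le t\}$ satisfies $\sigma(G)\ge t^{\kappa+o(1)}$. Go through the dyadic squares $Q$ of side $t,2t,\dots,1$ in order of increasing size. As long as the unused part of $\sigma|_G$ has mass at least $t^2$ in $Q$, remove a piece of mass $t^2$ from it. Spread this mass uniformly over a disk of radius $t$ centered at a point of $G\cap Q$.

Each square is used at most three times, because its four children have already been exhausted. At least $\sigma(G)/t^2-4$ disks are created, and no point lies in more than $Cn$ of them. The new measure $\sigma'$ therefore has density at most $Cn$.

Consider one move in a square $Q$ of side $h$. It changes the Cauchy transform by at most $Ct$ everywhere, and by at most $Ct^2h/\dist(z,Q)^2$ when $\dist(z,Q)\ge4h$. All squares of side $h$ together change it by at most $Ct+Cnt^2/h$. Summing over $h$ gives $|m_{\sigma'}-m_\sigma|\le Cnt$. By the analogue of \eqref{E:loglip} for $\sigma$, we have $|m_{\sigma'}|\le Cnt$ on the new disks, where the density is at least $1/\pi$.

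Now divide $\sigma'$ by $Cn$ and shrink it by a factor $2$. Let $F_t$ be the union of the disks of radius $t/4$ concentric with the images of the new disks. This proves the claim.

\step{2} We next add a region where the field vanishes. Let $\omega(z)=|z(z-6)|$. The set $\{\omega<9\}$ has two components, one containing $D(0,1)$ and the other containing $D(6,1)$. On both of these disks $\omega\le7$.

Let $\Psi$ be smooth and convex, equal to zero up to $\log7$, with $\Psi''>0$ exactly on $(\log7,\log8)$. Let $\chi_1$ be smooth, compactly supported in the second component, and equal to $1$ on $D(6,1)$, with $\nabla\chi_1$ supported in a compact subset of $\{7<\omega<8\}$. For $\sigma\in\cA$ with potential $U_\sigma$, put
\[
V=\Psi(\log\omega)+c_1(1-\chi_1)U_\sigma,\qquad\hat\sigma=\Delta V/2\pi .
\]
On the support of $\nabla\chi_1$, the first term has Laplacian bounded below by a positive constant, and $U_\sigma$ is harmonic with uniformly bounded $C^1$ norm. So for a small absolute constant $c_1$, the measure $\hat\sigma$ is positive, has density at most $C$, and is supported in $D(0,8)$.

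By Liouville's theorem $m_{\hat\sigma}=2\partial V$. Thus $\hat\sigma=c_1\sigma$ and $m_{\hat\sigma}=c_1m_\sigma$ on $D(0,1)$, while $\hat\sigma$ and $m_{\hat\sigma}$ vanish on $D(6,1)$.

\step{3} Start with $x_1=0$ and $h_1=1$. Given $x_k$ and $h_k$, choose $t_k\le h_k^k/2$ from the sequence in Step 1, and put
\[
x_{k+1}=x_k+6h_k,\qquad h_{k+1}=h_kt_k/100 .
\]
Let $\mu_k$ be the measure whose density at $x_k+h_kz$ is the density of $\hat\sigma_{t_k}$ at $z$. All the later measures are supported in $D(x_{k+1},8h_{k+1})$, where $\mu_k$ and its Cauchy transform vanish. So $\sum\mu_k$ has bounded density and compact support. Let $\mu$ be this sum, normalized to have mass one.

On $D(x_k,h_k)$, the earlier measures have zero Cauchy transform, and the later ones contribute $O(h_{k+1})$. Hence $|m_\mu|\le Ch_kt_k$ on $x_k+h_kF_{t_k}$. Take $N=\lceil16/(h_kt_k)^2\rceil=t_k^{-2+o(1)}$. On the same set $f_N\ge N^{-o(1)}$, and Proposition \ref{prop:two} gives
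\[
\E L_N\ge N^{1-o(1)}h_k^2|F_{t_k}|\ge N^{1-\kappa/2-o(1)}.
\]
Together with (i), this proves (ii). \hfill$\square$

\subsection{Proof that $\gamma<1$}
We use an entropy and magnification argument, in the spirit of \cite{HS}. Suppose that $\kappa=0$. Then along a sequence $n\to\infty$ there are $\sigma\in\cA$ for which $G=\{|m_\sigma|\le2^{-n}\}$ has $\sigma(G)\ge2^{-o(n)}$. Let $X$ be a random point with law $\nu=\sigma|_G/\sigma(G)$. Let $Q_k$ be the dyadic square of side $2^{-k}$ that contains $X$.

\step{1} Fix an integer $J\ge1$. For a measure $\tau$ and a dyadic square $Q$, let $\tau^Q$ be the normalized vector of the masses of its $4^J$ equal subsquares. Let $\tau$ be either $\sigma$ or area measure on $[-1,1)^2$. In both cases $\nu\le\tau/\sigma(G)$, so
\[
e_k=\E\log\frac{\nu(Q_k)}{\tau(Q_k)}\qquad(k\ge0)
\]
lies between $-\log4$ and $\log(1/\sigma(G))=o(n)$.

The difference $e_{k+J}-e_k$ is the expected relative entropy of $\nu^{Q_k}$ with respect to $\tau^{Q_k}$. Its sum over $0\le k<n$ telescopes to $o(n)$. Choose $k$ uniformly in $[0,n)$, independently of $X$. By Pinsker's inequality, for every fixed $J$, both $\nu^{Q_k}$ and $\sigma^{Q_k}$ converge in probability to the uniform vector.

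\step{2} For $k\in\Z$ put $\theta_k=4^k\sigma(D(X,2^{-k}))\le\pi$. Apply Step 1 to $Q_{k-J}$ with $2J$ generations of subsquares. The disk $D(X,2^{-k})$ lies in this square with probability $1-O(2^{-J})-o(1)$. It is approximated by unions of subsquares with relative error $O(2^{-J})$. Letting $J\to\infty$, we find that for random $k$
\[
\theta_{k+1}/\theta_k\to1,\qquad \theta_k/\big(4^k\sigma(Q_k)\big)\to\pi\qquad\text{in probability.}
\]
Also $\theta_k\ge4^k\sigma(G)\nu(Q_{k+1})$. So the lower bound on $e_{k+1}$ for area measure gives $\E\log(\pi/\theta_k)=o(n)$, uniformly in $0\le k\le n$.

The increments $y_k=\log(\theta_{k+1}/\theta_k)$ are at most $\log4$ and tend to zero in probability. Hence $\sum_{0\le k<n}\E y_k^+=o(n)$. By telescoping, $\sum_{0\le k<n}\E y_k=o(n)$. Therefore $\sum_{0\le k<n}\E|y_k|=o(n)$.

From now on take $k$ uniform in $[n/4,n/2]$. By Markov's inequality and the Hardy--Littlewood maximal inequality on $\Z$, with probability $1-o(1)$ we have
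\[
\theta_k\ge2^{-n/10},\qquad\theta_{k+j}\le2^{|j|/2}\theta_k\quad\text{for all }j\in\Z .
\]
(When $k+j\notin[0,n]$, the second bound follows from the first, since $|j|\ge n/4$ and $\theta_{k+j}\le\pi$.) Consequently, with probability $1-o(1)$,
\begin{equation}\label{E:tempered}
\begin{gathered}
\sigma(Q_k)\ge c\,4^{-k}2^{-n/10},\\
\sigma(D(X,s2^{-k}))\le C\sigma(Q_k)\max(s^{3/2},s^{5/2})\quad\text{for all }s>0 .
\end{gathered}
\end{equation}

\step{3} By a diagonal argument, we can choose for each $n$ one square $Q$ of generation $k\in[n/4,n/2]$ as follows. Rescale $Q$ to the unit square $S$, and let $\tilde\sigma$ be the image of $\sigma/\sigma(Q)$. Then $\tilde\sigma|_S$ tends weakly to area measure, and the images of the points of $G\cap Q$ that satisfy \eqref{E:tempered} become dense in $S$. At these points
\[
|m_{\tilde\sigma}|\le2^{-k-n}/\sigma(Q)\le C2^{-2n/5}.
\]
By \eqref{E:tempered}, a subsequence of the measures $\tilde\sigma$ converges vaguely to a measure $\sigma_\infty$, with $\sigma_\infty(D(0,s))\le Cs^{5/2}$ for $s\ge1$.

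Approximate three distinct interior points $x_1,x_2,x_3$ of $S$ by such points $x_1',x_2',x_3'$. Partial fractions give
\[
\int\frac{d\tilde\sigma(y)}{\prod_i(x_i'-y)}=\sum_i\frac{m_{\tilde\sigma}(x_i')}{\prod_{j\ne i}(x_j'-x_i')}\longrightarrow0 .
\]
The bound \eqref{E:tempered} makes the integrand uniformly integrable, both at its poles and at infinity. Hence
\[
\int\frac{d\sigma_\infty(y)}{(x_1-y)(x_2-y)(x_3-y)}=0 .
\]
But $\sigma_\infty$ is area measure inside $S$. Applying $\partial/\partial\bar x_1$ gives $\pi/((x_2-x_1)(x_3-x_1))=0$, which is absurd. So $\kappa>0$ and $\gamma<1$. \hfill$\square$

\section{Long level curves of a Green function}\label{S:green}

Let
\[
B=\sup_\psi\ \limsup_{\delta\to0}\frac{\log\int_0^{2\pi}|\psi'(e^{\delta+i\theta})|\,d\theta}{\log(1/\delta)},
\]
where $\psi(\zeta)=\zeta+O(1/\zeta)$ ranges over the univalent functions on $|\zeta|>1$. Beliaev and Smirnov \cite{BS} proved that $B>0.23$, improving Pommerenke's bound $B>0.17$. The next proposition therefore completes the proof of Theorem \ref{thm:all}. To contradict \eqref{E:EHL}, it is enough to know that $B>0$.

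\begin{prop}
We have $\kappa\le1-B/(4-B)$. Equivalently, $\gamma\ge2/(4-B)$.
\end{prop}

\begin{proof}
Fix $0<\beta<B$. Choose $\psi$ and a sequence $\delta\to0$ along which $h(\theta)=|\psi'(e^{\delta+i\theta})|$ satisfies $\int h\,d\theta\ge\delta^{-\beta}$. The area theorem gives $\int h^2d\theta\le C/\delta$. So with $H=2C\delta^{\beta-1}$,
\[
\int_{\{h\le H\}}h\,d\theta\ge\tfrac12\delta^{-\beta}.
\]
By the classical distortion theorems \cite{Pom}, $h\ge c\delta$, and $|\psi'(e^{s+i\theta})|$ is comparable to $h(\theta)$ for $\delta\le s\le2\delta$.

Let $g=\log|\psi^{-1}|$, extended by zero to the whole plane. Let $\Psi$ be the $C^1$ function that vanishes for $s\le\delta$ and has $\Psi''=\delta^{-1}\mathbf 1_{(\delta,2\delta)}$. Put
\[
V=c_2\delta^3\Psi(g),\qquad\sigma=\Delta V/2\pi .
\]
The measure $\sigma$ is supported in $\{\delta\le g\le2\delta\}$, which lies in a fixed disk. Its density there is $c_2\delta^2|\nabla g|^2/2\pi$, which is at most $1$ if $c_2$ is small. By Liouville's theorem $m_\sigma=2\partial V$. In the coordinates $z=\psi(e^{s+i\theta})$, $\delta<s<2\delta$, we have
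\[
d\sigma=\frac{c_2\delta^2}{2\pi}\,ds\,d\theta,\qquad|m_\sigma|\le\frac{C\delta^2(s-\delta)}{h(\theta)}.
\]
Consider the set where $h(\theta)\le H$ and $0<s-\delta<\delta h(\theta)/H$. On it $|m_\sigma|\le t:=C\delta^3/H$, and $t$ is comparable to $\delta^{4-\beta}$. Its $\sigma$-measure is at least
\[
c\,\delta^{3-\beta}/H\ge c\,t^{1-\beta/(4-\beta)}.
\]
A fixed rescaling puts $\sigma$ in $\cA$. Hence $\kappa\le1-\beta/(4-\beta)$, and we let $\beta\to B$.
\end{proof}

\end{document}
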